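\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\O}{\mathrm{O}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\ssql}{\mathrm{ssql}}
\newcommand{\scl}{\mathrm{scl}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Stable Square Length, Surfaces, and Circuits:\\ $\O(n)$, $\Sp(n)$ and $\U(n)$}
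\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Evaluating a word $w$ of a free group at independent Haar elements of $\O(n)$, $\Sp(n)$ or $\U(n)$ gives a random matrix. The expectation of a stable irreducible character at this matrix decays like a power of its dimension. Puder and Shomroni conjectured that the slowest rate of decay is a topological invariant of $w$, its stable square length.

We prove this conjecture, for all three families, for every word in which no generator appears more than three times. We compute both sides from the circuits of the Whitehead graph. As a corollary, such a word induces Haar measure only if it is primitive.

We also prove the conjectured upper bound on the expectations when one generator may appear arbitrarily often. For a generic word we show that every rate of decay is at least of order $|w|/\log|w|$. The conjecture for arbitrary words remains open.
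\end{abstract}

\tableofcontents

\section{Introduction}

Let $\F_r$ be a free group of rank $r$, and let $G$ be one of the families $\O$, $\Sp$, $\U$ of compact classical groups. Substituting independent Haar elements of $G(n)$ for the generators in a word $w\in\F_r$ produces a random element of $G(n)$. Its law is called the \emph{$w$-measure}, and it is determined by the expectations $\E_w[\psi]$ of the irreducible characters $\psi$.

We consider \emph{stable} irreducible characters. For $\O$ and $\Sp$ these are indexed by a partition $\lambda$, and for $\U$ by a pair $(\lambda^+,\lambda^-)$, in both cases independent of $n$. The \emph{degree} $d$ of $\psi$ is $|\lambda|$ or $|\lambda^+|+|\lambda^-|$, and $\dim\psi\asymp n^d$. We always take $d\ge1$. For large $n$ the expectation $\E_w[\psi]$ is a rational function of $n$. So there is a number $\beta(w,\psi)$ with
\[
|\E_w[\psi]|\asymp(\dim\psi)^{-\beta(w,\psi)},
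\]
where $\beta(w,\psi)=\infty$ if the rational function is zero.

Magee and Puder \cite{MP1,MP2} expanded such integrals as sums over surfaces. They deduced that the minimum of $\beta(w,\psi)$ over the \emph{polynomial} characters of $\U$, those with $\lambda^-=\emptyset$, is twice the stable commutator length $\scl(w)$. The invariant expected to govern all characters is due to Wilton \cite{Wil2}. To define it, fix a finite connected graph $\Omega$ with $\pi_1(\Omega)=\F_r$, and represent $w\ne1$ by an immersion $w\colon S_w\to\Omega$ of a cycle with $\ell$ edges.

\begin{defn}[Efficient surfaces]\label{def:ssql}
Let $\Sigma$ be a non-empty compact surface with no closed component, possibly disconnected or non-orientable. Let $\phi\colon\partial\Sigma\to S_w$ be a covering map and $f\colon\Sigma\to\Omega$ an extension of $w\circ\phi$. The \emph{degree} $\deg\Sigma$ is the number of sheets of $\phi$. We call $\Sigma$ \emph{efficient} if no path joining two distinct points in one fiber of $\phi$ is mapped by $f$ to a null-homotopic loop. The \emph{stable square length} of $w$ is
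\[
\ssql(w)=\inf\left\{\frac{-\chi(\Sigma)}{\deg\Sigma}\;:\;\Sigma\text{ efficient}\right\}.
\]
\end{defn}

This does not depend on $\Omega$; see \cite[Def.~5.1]{PS}. One may also require $f$ to be $\pi_1$-injective on each component. That makes no difference below, because the efficient surfaces we construct are injective and our lower bounds do not use injectivity.

\begin{conj}[{Puder--Shomroni \cite[Conj.~1.4]{PS}}]\label{conj}
For $G=\O,\Sp,\U$ and every word $w$, we have $\inf_\psi\beta(w,\psi)=\ssql(w)$, and the infimum is attained.
\end{conj}

The conjecture is known for proper powers \cite{PS}, so \emph{we assume throughout that $w\neq1$ is not a proper power}. For surface words it follows from formulas of Frobenius and Schur. For $G=\U$, Magee and de la Salle \cite{MdlS} proved $\beta(w,\psi)\ge\frac16$. Ta Shma \cite{TS} improved this to $\beta(w,\psi)\ge1$, and to $\beta(w,\psi)\ge k$ when $w$ has a $k$-alternating stacking. His method gives $k=r-1$ for generic words, and cannot give more for a non-primitive word. In the other direction, it is not known in general that a non-primitive word has any non-zero stable expectation \cite[\S1.3]{PS}.

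\subsection{The main theorems}

We call the edges of $S_w$ \emph{letters} and its vertices \emph{corners}. For an edge $x$ of $\Omega$, let $L_x$ be the number of letters over $x$. We say that $x$ is \emph{thin} if $L_x\le3$, and \emph{thick} otherwise. The word $w$ is \emph{cubic} if all edges are thin. When $\Omega$ is a bouquet, this says that no generator appears more than three times in $w$, counting inverses.

The \emph{Whitehead graph} $\Wh(w)$ has a vertex for each half-edge of $\Omega$ used by $w$. It has an edge for each corner, joining the two half-edges that meet at that corner. It has no loops, and both half-edges of $x$ have degree $L_x$.

A \emph{circuit} in a graph is a finite connected $2$-regular subgraph. A \emph{fractional decomposition} of a weight function $p$ on the edges is an expression $p=\sum_Ct_C\one_C$ over circuits, with $t_C\ge0$. Its \emph{size} is $\sum_Ct_C$. Let $\nu(w)$ be the largest size of a fractional decomposition of the weight $p\equiv1$ on $\Wh(w)$, or $-\infty$ if there is none.

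\begin{thm}\label{thm:main}
Conjecture \ref{conj} holds for every cubic word $w$. More precisely, for $G=\O,\Sp,\U$,
\[
\min_\psi\beta(w,\psi)=\ssql(w)=\frac{\ell}{2}-\nu(w).
\]
For all sufficiently divisible $d$, the minimum is attained by the character $(d)$ of $\O$, the character $(1^d)$ of $\Sp$, and the character $((d),(d))$ of $\U$.
\end{thm}

Table \ref{tab} gives some examples. In its last two rows the rate exceeds $r-1$.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}
\hline
$w$ & $\Wh(w)$ & $\nu(w)$ & $\min_\psi\beta(w,\psi)$\\
\hline\hline
$x_1^2\cdots x_r^2$, $r\ge2$ & a $2r$-cycle & $1$ & $r-1$\\ \hline
$x^2yx^{-1}y^{-2}$ & $K_4$ & $2$ & $1$\\ \hline
$x^2yxzy^2z^2$ & $K_{3,3}$ & $9/4$ & $9/4$\\ \hline
$a^{-1}b^2d^{-1}e^2b^{-1}c^2e^{-1}a^2c^{-1}d^2$ & Petersen graph & $3$ & $9/2$\\ \hline
\end{tabular}
\caption{Some cubic words. The values are computed in \S\ref{sec:examples}.}\label{tab}
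\end{table}

One half of the conjecture is the bound $\E_w[\psi]=O((\dim\psi)^{-\ssql(w)})$; see \cite[Conj.~5.7]{PS} and \cite{TS}. We prove this half for a larger class of words.

\begin{thm}\label{thm:loops}
Suppose that the thick edges of $\Omega$ are loops based at distinct vertices. Then $\beta(w,\psi)\ge\ssql(w)$ for $G=\O,\Sp,\U$ and all $\psi$. In particular, this holds if at most one generator appears more than three times in $w$.
\end{thm}

For arbitrary words we have a weaker bound. Let $b(w)$ be the maximal length of a reduced path in $\Omega$ with two different lifts to $S_w$. It is finite because $w$ is not a proper power.

\begin{thm}\label{thm:all}
For every $w$, for $G=\O,\Sp,\U$ and all $\psi$,
\[
\beta(w,\psi)\ge\max\left(1,\frac{\ell}{6\,b(w)}\right).
\]
\end{thm}

The bound $\beta\ge1$ extends Ta Shma's theorem from $\U$ to $\O$ and $\Sp$.

\subsection{Consequences of the main theorems}

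\begin{cor}\label{cor:primitive}
Let $G=\O,\Sp$ or $\U$. If a cubic word induces Haar measure on $G(n)$ for infinitely many $n$, then it is primitive.
\end{cor}

\begin{cor}\label{cor:generic}
Fix $r\ge2$ and $\epsilon>0$, and let $w$ be a uniformly random cyclically reduced word of length $\ell$ in $\F_r$. With probability tending to $1$ as $\ell\to\infty$, all stable irreducible characters of $\O$, $\Sp$ and $\U$ satisfy
\[
\beta(w,\psi)\ge(1-\epsilon)\,\frac{\log(2r-1)}{12}\cdot\frac{\ell}{\log\ell}.
\]
\end{cor}

This improves the generic bound $r-1$ of \cite{TS} for $\U$. For comparison, a random element of the commutator subgroup has $\scl$ of order $\ell/\log\ell$, by Calegari and Walker \cite{CW}.

\subsection{Surfaces and circuits}

The basic tool comes from \cite[\S2.1, \S3.3]{MP2}. The Laurent expansion of a Weingarten function is a sum over chains of matchings. Each chain builds a surface, possibly non-orientable, and its power of $n$ is the Euler characteristic of that surface.

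For an irreducible character this expansion cancels heavily, and the surfaces it produces need not be efficient. To control the cancellation, we place an independent Haar frame at each corner of $w$. This turns the closed strands of a Weingarten diagram into random variables, and we apply the surface expansion to their \emph{cumulants}. Each cumulant is $O(n)$, since a connected surface with boundary has $\chi\le1$. A cumulant vanishes unless its strands satisfy a cut condition. By a theorem of Seymour \cite{Sey}, the cut condition is exactly what is needed to reassemble those strands into circuits. So every term that survives is matched or beaten by an efficient surface.

Several ingredients have earlier sources. Traceless projectors were inserted into word integrals by Magee \cite{Mag}, and used in \cite{MdlS,Dah}. Cumulant estimates for Haar matrices go back to Collins \cite{Col}; see \cite{Red} for $\O(n)$. Jones and Potechin \cite{JP} observed the special role of strands that do not revisit a vertex in integrals over spheres. Building surfaces from circuits of the Whitehead graph is the subject of \cite{KW,KO}, and linear programs for surfaces go back to Calegari \cite{Cal}. Wilton proved that $\ssql(w)$ is rational, and finite for non-primitive $w$ \cite{Wil1,Wil2}. We do not need these two results.

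\subsection{Notation and paper organization}

For a rational function or Laurent series $h$ in $n$, we write $\deg h$ for its order of growth at $n=\infty$. All identities involving $n$ are for sufficiently large $n$.

Section \ref{sec:surfaces} builds surfaces from matchings and from circuits. Section \ref{sec:networks} estimates networks of traceless tensors. Section \ref{sec:formula} proves Theorems \ref{thm:main} and \ref{thm:all}, and Section \ref{sec:loops} proves Theorem \ref{thm:loops}. Section \ref{sec:remaining} contains the proofs of the corollaries and the examples.

\section{Maps on surfaces}\label{sec:surfaces}

\subsection{Surfaces from matchings}

A \emph{gluing of degree $d$} consists of a $d$-sheeted covering $\tilde S\to S_w$ and, for each edge $x$ of $\Omega$, a perfect matching of the $dL_x$ edges of $\tilde S$ over $x$. It is \emph{reduced} if matched edges never lie over the same letter.

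Join each matched pair by a band, compatibly with the direction of $x$. The corners of $\tilde S$ and the free sides of the bands form circles, which we call \emph{faces}. Each face traces a closed walk in $\Wh(w)$, and together the faces pass $d$ times through each corner. Filling the faces with discs gives a surface with boundary $\tilde S$ and a map to $\Omega$. Its Euler characteristic is
\begin{equation}\label{eq:chi}
\chi=\#\{\text{faces}\}-d\ell/2.
\end{equation}
This construction goes back to Culler \cite{Cul}.

\begin{lem}\label{lem:normal}
If $\Sigma$ is efficient of degree $d$, then there is a gluing of degree $d$ with $\chi\ge\chi(\Sigma)$ in which no face passes twice through the same corner of $S_w$.
\end{lem}

\begin{proof}
Homotope $f$, relative to the boundary, to be transverse to the midpoints of the edges of $\Omega$. The preimage of the midpoints contains $d\ell/2$ arcs, and these define a gluing with $\tilde S=\partial\Sigma$. Cut $\Sigma$ along the arcs to obtain $\Sigma'$. The boundary circles of $\Sigma'$ are the faces, and $\Sigma'$ has no closed component. Hence
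\[
\chi(\Sigma)=\chi(\Sigma')-d\ell/2\le\#\{\text{faces}\}-d\ell/2.
\]
Along a face, the map $f$ moves out from a vertex to midpoints and turns back at each of them. So a subpath of a face between two corners maps to a null-homotopic loop. By efficiency, no corner is repeated.
\end{proof}

\begin{lem}\label{lem:reduced}
A reduced gluing of degree $d$ satisfies $-\chi\ge d\cdot\max(1,\ell/(6b(w)))$.
\end{lem}

\begin{proof}
The surface retracts to a graph with a vertex for each face and an edge for each band. All valences are at least $2$, because $w$ is an immersion. The two sides of a path through bivalent vertices give two different lifts to $S_w$, so such a path has length at most $b(w)$. After suppressing the bivalent vertices we have $E\ge d\ell/(2b(w))$ edges and all valences are at least $3$. Thus $-\chi\ge E/3\ge d\ell/(6b(w))$.

The other bound is the argument of Duncan and Howie \cite{DH}, in the language of stackings. Louder and Wilton \cite{LW} showed that an immersed loop which is not a proper power lifts to an embedding $S_w\to\Omega\times\R$. Call an edge of $\tilde S$ \emph{high} or \emph{low} according as its letter lies above or below the letter of its partner. The top letter over an edge of $\Omega$ is always high and the bottom one is always low. So $\tilde S$ switches between high and low at $2d$ corners at least. In a face of valence $k$, consecutive corners have different heights, and the highest and lowest corners are not switches. Hence $2d\le\sum_{\text{faces}}(k-2)=-2\chi$.
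\end{proof}

\subsection{Efficient surfaces from circuits}\label{sec:pieces}

In this subsection the thick edges are loops at distinct vertices. Let $L$ be the number of letters over thin edges. Fix a vertex $v$ of $\Omega$, and let $x$ be the thick loop at $v$, if there is one.

We define an infinite graph $W_v$. Its vertices are the pairs $(h,j)$, where $h$ is a thin half-edge at $v$ and $j\in\Z$ is the \emph{level}. Suppose that $w$ enters $v$ through a thin half-edge $h$, reads $x^a$ with $a\in\Z$, and leaves through a thin half-edge $h'$. (If there is no thick loop then $a=0$.) For each such passage and each $j$, we join $(h,j)$ to $(h',j+a)$. This edge passes through $|a|+1$ corners, one at each level from $j$ to $j+a$. Every corner at $v$, at every level, lies on exactly one edge. The graph $W_v$ has no loops and has degrees at most $3$.

\begin{defn}
A \emph{disc piece} at $v$ is a circuit of $W_v$. An \emph{annular piece} at $v$ is an integer $J\ge1$ together with two disjoint bi-infinite paths in $W_v$, each invariant under the shift of levels by $J$.

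For a piece $\pp$ and a corner $c$, let $\one_\pp(c)$ be the number of levels at which $\pp$ passes through $c$. For an annular piece, levels are counted modulo $J$. Consider the finite non-negative combinations with $\sum t_\pp\one_\pp=1$ on all corners at $v$. Let $\nu_v$ be the supremum of $\sum_{\pp\text{ disc}}t_\pp$ over these combinations, or $-\infty$ if there are none.
\end{defn}

If $w$ is cubic, then $L=\ell$ and $\sum_v\nu_v=\nu(w)$.

\begin{prop}\label{prop:build}
We have $\ssql(w)\le L/2-\sum_v\nu_v$.
\end{prop}

\begin{proof}
For a fixed finite set of pieces the constraints are rational, so it suffices to consider rational $t_\pp$. Choose $D$ that clears the denominators at all vertices, and take $Dt_\pp$ copies of each piece $\pp$.

A disc piece is a closed curve that maps to an interval of levels, and we fill it with a disc. An annular piece, taken modulo $J$, consists of two closed curves that each wind once around a cycle of $J$ levels. We fill them with an annulus. On the boundary of these surfaces, each visited vertex $(h,j)$ gives a short attaching arc. It is labelled by $h$ and by two distinct letters over the thin edge $y$ containing $h$.

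Each letter over $y$ occurs $D$ times at each end of $y$, and $L_y\in\{2,3\}$. Therefore each \emph{pair} of letters over $y$ labels exactly $D/(L_y-1)$ attaching arcs at each end of $y$. We can thus join the arcs at opposite ends of $y$ by bands, respecting the letters. The result is a surface $\Sigma$ of degree $D$, with
\[
\chi(\Sigma)=D\sum_{\pp\text{ disc}}t_\pp-DL/2.
\]

Collapse each disc to its interval of levels, each annulus to its $J$-cycle, and each band to an edge. This is a homotopy equivalence from $\Sigma$ to a graph $\Delta$, through which $f$ factors. A piece visits each $(h,j)$ at most once, so $\Delta\to\Omega$ is an immersion. In particular, $f$ is $\pi_1$-injective.

Suppose that two distinct points of a fiber of $\phi$ are joined by a path with null-homotopic image. Since $\Delta\to\Omega$ is an immersion, the two points have the same image in $\Delta$. This remains true as we slide both along $\partial\Sigma$ to the next corner. But a piece passes through a given corner at a given level at most once. So $\Sigma$ is efficient.
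\end{proof}

\begin{cor}\label{cor:lp}
If $w$ is cubic, then $\ssql(w)=\ell/2-\nu(w)$. If this is finite, then for all sufficiently divisible $d$ there is a gluing of degree $d$ with $d\nu(w)$ faces, all of which are circuits of $\Wh(w)$.
\end{cor}

\begin{proof}
In a graph with degrees at most $3$, a closed walk with no repeated edge is a circuit. So Lemma \ref{lem:normal} and \eqref{eq:chi} give $\ssql(w)\ge\ell/2-\nu(w)$. Proposition \ref{prop:build} gives the reverse inequality. Its construction, applied to a rational optimal decomposition, gives the gluing.
\end{proof}

\section{Networks of traceless tensors}\label{sec:networks}

In this section $G=\O$ or $\U$. We refer to tensor indices as \emph{ports}. For $\O$ every port carries $\R^n$. For $\U$ a port carries $\C^n$ or its dual, and \emph{all matchings are required to join a copy of $\C^n$ to a copy of the dual}. With this convention the two cases are handled together.

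\subsection{The Weingarten calculus}

For a matching $m$ of $2k$ ports, let $[m]$ be the corresponding product of Kronecker deltas. Let $c(m,m')$ be the number of cycles of $m\cup m'$, and put $\rho(m,m')=k-c(m,m')$. This is the least number of switches of two pairs that turn $m$ into $m'$, so $\rho$ is a metric. Define the matrix $\Gamma(m,m')=n^{-\rho(m,m')}$.

The tensors $[m]$ form a basis of the $G(n)$-invariants. By Collins and \'Sniady \cite{CS}, the projection onto the invariants is
\begin{equation}\label{eq:wg}
\int_{G(n)}g^{\otimes2k}\,dg=n^{-k}\sum_{m,m'}\Gamma^{-1}(m,m')\,[m][m']^T,
\end{equation}
where $g$ acts on dual ports by $\bar g$. Write $\Gamma=I+\Theta$, so that $\Theta=O(1/n)$. For $t\in\Z$ we have $\Gamma^t=\sum_{j\ge0}\binom tj\Theta^j$. Hence \emph{each Laurent coefficient of $\Gamma^t$ is a polynomial in $t$}. By the triangle inequality, also
\begin{equation}\label{eq:wgbound}
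\Gamma^{-1}(m,m')=\delta_{m,m'}+O\big(n^{-\max(1,\rho(m,m'))}\big).
\end{equation}

Let $u_1,\dots,u_d$ be the first columns of a Haar element of $G(n)$. Put $Y_i=n\,u_iu_i^*$, so that $\E[Y_i]=I$, and define
\[
Q=\E[Y_1\otimes\cdots\otimes Y_d],
\]
with $Y_i$ transposed on dual factors. This operator has two \emph{sides}, with $d$ ports each. Let $m_0$ be the matching of its $2d$ ports that corresponds to the identity operator. Let $\mathfrak S$ be the group of permutations of the $d$ factors that preserve their type.

\begin{lem}\label{lem:Q}
\begin{enumerate}
\item $Q=\sum_m\Gamma^{-1}(m_0,m)[m]$.
\item Contracting two ports on the same side of $Q$ gives zero.
\item Let $\psi$ be a stable irreducible character of degree $d$. There are $\varepsilon\in\R[\mathfrak S]$, independent of $n$, and $q=1+O(1/n)$, such that $q^{-1}Q\varepsilon$ is an equivariant projection onto a representation with character $\psi$. For $\psi=(d)$ or $\psi=((d^+),(d^-))$, the element $\varepsilon$ is the average over $\mathfrak S$.
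\end{enumerate}
\end{lem}

\begin{proof}
Part 1 follows from \eqref{eq:wg}, since $m_0$ is the only matching that respects the column indices $1,1,2,2,\dots,d,d$. Part 2 holds because the $u_i$ are orthogonal.

Let $T$ be the space of traceless tensors, that is, the common kernel of all contractions. Under $G(n)\times\mathfrak S$ it is multiplicity free. Its summands are the tensor products of each stable representation of the given degree with the corresponding Specht module \cite{Wey,Koi}. The operator $Q$ is self-adjoint, commutes with both groups, and has image in $T$. So it acts on the summand of $\psi$ by a scalar $q$, and it vanishes on $T^\perp$.

On $T$, the operators $[m]$ that are not permutations vanish, and permutations are isometries. Hence $q=1+O(1/n)$ by Part 1 and \eqref{eq:wgbound}. Take for $\varepsilon$ a primitive idempotent of the Specht module.
\end{proof}

\subsection{Networks and their strands}

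A \emph{network} $\mu$ consists of finitely many \emph{boxes} $e$, each a copy of $Q$ with $d_e$ ports on each side, and a perfect matching of all the ports by \emph{wires}. We also write $\mu$ for this matching. Let $Z(\mu)$ be the number obtained by contracting the boxes along the wires.

The wires and the matchings $m_0$ of the boxes form cycles, called \emph{strands}. Let $s(\mu)$ be their number. A strand is \emph{simple} if it passes through each box at most once.

We attach to $\mu$ a weighted graph $H(\mu)$ whose vertices are the sides of the boxes. Each box $e$ gives an edge of weight $d_e$ between its two sides, and each wire gives an edge of weight $1$. Let $\nu(\mu)$ be the largest size of a fractional decomposition of these weights, or $-\infty$ if there is none.

At every vertex, the weight of the box equals the number of wire ends. It follows that the circuits in any fractional decomposition alternate between boxes and wires. A simple strand is such a circuit.

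\begin{thm}\label{thm:network}
Every network satisfies $Z(\mu)=O(n^{s(\mu)})$. If $\nu(\mu)=-\infty$ then $Z(\mu)=0$. Otherwise,
\[
Z(\mu)=\one_{\{\text{all strands are simple}\}}\cdot n^{s(\mu)}+O\big(n^{\nu(\mu)-1}\big),
\]
and in particular $Z(\mu)=O(n^{\nu(\mu)})$.
\end{thm}

We use the following theorem. A \emph{cut} is the set of edges between a set of vertices and its complement.

\begin{thm}[Seymour \cite{Sey}]\label{thm:seymour}
A non-negative rational weight $p$ on a finite multigraph has a fractional decomposition if and only if it satisfies the \emph{cut condition}: $p(e)\le p(K\setminus\{e\})$ for every cut $K$ and every $e\in K$.
\end{thm}

\subsection{Cumulants and surfaces}

Give each box its own independent Haar frame. For a strand $s$, let $X_s$ be the trace of the product of the matrices $Y_i$ met along $s$. A set $S$ of strands forms a smaller network $\mu_S$, with $d_e(S)$ strands through the box $e$. Part of a Haar frame is again a Haar frame, so
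\[
\E\Big[\prod_{s\in S}X_s\Big]=Z(\mu_S).
\]
Let $\kappa(S)$ be the joint cumulant of $(X_s)_{s\in S}$. Thus
\begin{equation}\label{eq:cumulants}
Z(\mu_S)=\sum_{\mathcal P}\prod_{B\in\mathcal P}\kappa(B),
\end{equation}
where $\mathcal P$ runs over the set partitions of $S$.

\begin{lem}\label{lem:cut}
If $\kappa(S)\ne0$, then $H(\mu_S)$ satisfies the cut condition.
\end{lem}

\begin{proof}
Strands are closed walks, so every cut has even weight. Hence the condition cannot fail at a wire. Suppose that it fails at a box $e$, in the cut $K$ bounding a set $A$ of sides.

Contract all the boxes and wires that lie inside $A$. By Lemma \ref{lem:Q}(1) the result is a linear combination of tensors $[m]$. Their ports are the $d_e(S)$ ports on one side of $e$, together with fewer than $d_e(S)$ others. Every such $m$ matches two ports of $e$. So $Z(\mu_S)=0$ by Lemma \ref{lem:Q}(2).

The weights are additive in $S$. In any partition of $S$, some block $B$ therefore violates the same inequality, and $Z(\mu_B)=0$ by the same argument. Since $\kappa(S)$ is a linear combination of the products $\prod_{B\in\mathcal P}Z(\mu_B)$, it vanishes.
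\end{proof}

\begin{lem}\label{lem:genus}
We have $\kappa(S)=O(n^{2-|S|})$.
\end{lem}

\begin{proof}
For $t\in\Z$, replace each box by $\sum_m\Gamma^t(m_0,m)[m]$. This defines numbers $Z_t(S)$, and then numbers $\kappa_t(S)$ through \eqref{eq:cumulants}. Their Laurent coefficients are polynomials in $t$, and $\kappa_{-1}(S)=\kappa(S)$.

Let $t\ge1$, and let $\mu_S$ have $2k$ ports. Then
\[
Z_t(S)=\sum_{m_1,\dots,m_t}n^{\,c(m_t,\mu_S)-\sum_{j=1}^t\rho(m_{j-1},m_j)},
\]
where each $m_j$ matches ports within boxes. As in \cite{MP2}, we turn each chain into a surface. Take the ports as vertices and the pairs of $m_0,\dots,m_t,\mu_S$ as edges. Attach a disc along each cycle of $m_{j-1}\cup m_j$ for $1\le j\le t$, and along each cycle of $m_t\cup\mu_S$. The result is a surface whose boundary circles are the strands in $S$. Its Euler characteristic is
\[
2k-(t+2)k+\sum_{j=1}^t\big(k-\rho(m_{j-1},m_j)\big)+c(m_t,\mu_S),
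\]
which is exactly the exponent of $n$ above.

A chain on $S$ is the same thing as a partition of $S$ together with a chain with connected surface on each block. So $\kappa_t(S)$ is the sum of $n^\chi$ over the chains with connected surface. A connected surface with $|S|$ boundary circles has $\chi\le2-|S|$. Hence, for $i>2-|S|$, the coefficient of $n^i$ in $\kappa_t(S)$ vanishes for all $t\ge1$. Being a polynomial in $t$, it also vanishes at $t=-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:network}]
Apply \eqref{eq:cumulants} to the set of all strands. By Lemma \ref{lem:genus} every cumulant is $O(n)$, which gives the first assertion.

Consider a partition with $\kappa(B)\ne0$ for all its blocks. By Lemma \ref{lem:cut} and Theorem \ref{thm:seymour}, each $H(\mu_B)$ has a fractional decomposition. Their sum is a fractional decomposition of $H(\mu)$. This gives the second assertion.

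Suppose that a block has $d_e(B)\le1$ for all $e$. Then its strands are simple and their variables are independent. So $B$ is a single strand, with $\kappa(B)=\tr I=n$ and a decomposition of size $1$. Any other block has $d_e(B)\ge2$ for some $e$. Its decomposition then has size at least $2$, since a circuit uses $e$ only once, while $\kappa(B)=O(n)$.

Thus a partition with a block of the second kind contributes $O(n^{\nu(\mu)-1})$. The only other possibility is the partition into singletons when all strands are simple. It contributes $n^{s(\mu)}$, and in that case $s(\mu)\le\nu(\mu)$.
\end{proof}

\section{A combinatorial formula for $\E_w[\psi]$}\label{sec:formula}

\subsection{Reduction of $\Sp$ to $\O$}

The stable characters $o_\lambda$ of $\O$ and $sp_\lambda$ of $\Sp$ are polynomials in the traces $p_k=\tr(g^k)$. The substitution $p_k\mapsto(-1)^{k-1}p_k$ sends $o_\lambda$ to $sp_{\lambda'}$, where $\lambda'$ is the conjugate partition \cite{KT}. All monomials of $o_\lambda$ have degree congruent to $|\lambda|$ modulo $2$.

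By the duality theorem \cite[Thm.~1.2]{MP2}, the expectation over $\Sp(n)$ of a product of $j$ traces of words is $(-1)^j$ times the rational function for $\O$, evaluated at $-2n$. Therefore
\[
\E_w[sp_{\lambda'}](n)=(-1)^{|\lambda|}\,\E_w[o_\lambda](-2n).
\]
So $\beta(w,sp_{\lambda'})=\beta(w,o_\lambda)$, and it suffices to prove our theorems for $\O$ and $\U$.

\subsection{The expansion}

Put an independent Haar element $g_x$ on each edge $x$ of $\Omega$. After gauging away a spanning tree, the product of these elements along $w$ is conjugate to a $w$-random element. The projection $q^{-1}Q\varepsilon$ of Lemma \ref{lem:Q} commutes with the group, so we may insert it at \emph{every} corner when computing $\psi(w)$.

Expand each $\varepsilon$ in permutations, and integrate each $g_x$ by \eqref{eq:wg}. This gives
\begin{equation}\label{eq:expansion}
\E_w[\psi]=q^{-\ell}\,n^{-d\ell/2}\sum_{\sigma,m,m'}\ \prod_c\varepsilon(\sigma_c)\prod_x\Gamma^{-1}(m_x,m'_x)\cdot Z(\mu_{\sigma,m,m'}).
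\end{equation}
Here $\sigma_c\in\mathfrak S$ for each corner $c$, while $m_x$ and $m_x'$ are matchings of the $dL_x$ ports at the two ends of $x$. The network $\mu_{\sigma,m,m'}$ has one box for each corner. Its wires are given by $m$ and $m'$, twisted by $\sigma$. The number of terms does not depend on $n$.

By Lemma \ref{lem:Q}(2), a term vanishes if $m$ or $m'$ matches two ports of the same letter.

When $m=m'$, the permutations $\sigma$ define a $d$-sheeted covering of $S_w$, and $m$ defines a gluing. The faces of this gluing are the strands of $\mu_{\sigma,m,m}$. For $\O$, every gluing of degree $d$ arises in this way, by numbering the sheets over each letter. For $\U$, so does every gluing with an oriented surface that has $|\lambda^+|$ positive and $|\lambda^-|$ negative sheets.

\begin{proof}[Proof of Theorem \ref{thm:all}]
Consider a non-zero term of \eqref{eq:expansion}. Switching two wires changes the number of strands by at most one, so
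\[
s(\mu_{\sigma,m,m'})\le s(\mu_{\sigma,m,m})+\sum_x\rho(m_x,m_x').
\]
By \eqref{eq:wgbound}, Theorem \ref{thm:network} and \eqref{eq:chi}, the term is $O(n^\chi)$, where $\chi$ is the Euler characteristic of the gluing $(\sigma,m)$. This gluing is reduced, so Lemma \ref{lem:reduced} applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $w$ be cubic. An alternating circuit of $H(\mu_{\sigma,m,m'})$ traces a closed walk in $\Wh(w)$ with no repeated edge, hence a circuit. Each corner has weight $d$, so
\[
\nu(\mu_{\sigma,m,m'})\le d\nu(w)
\]
for every term. Theorem \ref{thm:network} gives $\E_w[\psi]=O(n^{d\nu(w)-d\ell/2})$, and $\E_w[\psi]=0$ if $\nu(w)=-\infty$. By Corollary \ref{cor:lp}, this says that $\beta(w,\psi)\ge\ssql(w)$.

It remains to attain the bound when $\nu(w)$ is finite. Take the gluing of degree $d$ from Corollary \ref{cor:lp}. For $\O$, let $\psi=(d)$. The terms with $m\ne m'$ gain a factor $O(1/n)$ from \eqref{eq:wgbound}, and $d\nu(w)$ is an integer. So Theorem \ref{thm:network} gives
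\[
\E_w[\psi]=n^{d\nu(w)-d\ell/2}\left(\frac{A}{(d!)^{\ell}}+O(1/n)\right),
\]
where $A$ counts the pairs $(\sigma,m)$ whose gluing has $d\nu(w)$ faces, all of them circuits. We have $A\ge1$, and so $\beta(w,\psi)=\ssql(w)$.

For $\U$, let $\psi=((d),(d))$. The orientation double cover of our gluing has $d$ positive and $d$ negative sheets, and $2d\nu(w)$ faces, all of them circuits. The coefficients of $\varepsilon$ are again positive, so the same argument applies in degree $2d$. \qed

\section{Thick loops and cyclic covers}\label{sec:loops}

We now assume the hypothesis of Theorem \ref{thm:loops}, and use the notation of \S\ref{sec:pieces}. Repeat the derivation of \eqref{eq:expansion}, but integrate only over the thin edges. Then $\E_w[\psi]$ is a sum of boundedly many terms
\begin{equation}\label{eq:vertices}
O(1)\cdot n^{-dL/2}\prod_vZ_v.
\end{equation}

To describe $Z_v$, let $x$ be the thick loop at $v$ and put $K=dL_x$, with $K=0$ if there is no such loop. Contract the boxes at $v$ along the wires at the thin half-edges. This gives an equivariant operator $T$ from the $K$ ports at one end of $x$ to the $K$ ports at the other end, and
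\[
Z_v=\int_{G(n)}\tr(Tg^{\otimes K})\,dg=\tr(T|_{\Inv}),
\]
where $\Inv$ is the space of invariant tensors.

The dimension of $\Inv$ does not depend on $n$. This allows us to replace the loop by a long cyclic cover of it, and then to cut the cover open.

\begin{lem}\label{lem:transfer}
Suppose $Z_v\ne0$, and let $\delta=\deg Z_v$. For infinitely many $N$ there are matchings $m,m'$ with $\deg\big([m']^TT^N[m]\big)\ge\delta N$.
\end{lem}

\begin{proof}
In the basis $[m]$, the operator $T|_{\Inv}$ is a matrix of fixed size over $\R(n)$. Its eigenvalues are Puiseux series in $1/n$. Let $\delta'\ge\delta$ be their largest degree, and let $a_1,\dots,a_k$ be the leading coefficients of those of degree $\delta'$. By the Vandermonde determinant, $\sum_ia_i^N\ne0$ for infinitely many $N$. For these $N$ we have $\deg\tr(T^N|_{\Inv})=\delta'N$. By \eqref{eq:wg}, this trace is a combination of the numbers $[m']^TT^N[m]$ with coefficients $O(1)$.
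\end{proof}

\begin{prop}\label{prop:vertex}
If $Z_v\ne0$, then $\deg Z_v\le d\nu_v$.
\end{prop}

\begin{proof}
The number $[m']^TT^N[m]$ is the value of a network. It consists of $N$ \emph{levels}, each a copy of the boxes at $v$, closed off at the two ends by $K$ \emph{cap wires} in total. By Lemma \ref{lem:transfer} and Theorem \ref{thm:network}, for infinitely many $N$ this network has a fractional decomposition of size at least $\delta N$.

The circuits that use a cap wire have total weight at most $K$. The other circuits pass through each corner at most once per level, so they are circuits of $W_v$, that is, disc pieces. We must show that the former can be replaced by pieces.

\emph{Layers.} Let $A$ be a set of corners at $v$. Let $\partial_-A$ be the set of letters over $x$ whose terminal end meets a corner of $A$. Define $\partial_+A$ in the same way using initial ends. Call $A$ a \emph{layer} if $|\partial_\pm A|$ are even and every thin half-edge at $v$ meets $0$ or $2$ corners of $A$. Regard each layer as an arc from $\partial_-A$ to $\partial_+A$ in a finite directed graph $\mathcal D$.

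A circuit of the network passes between two consecutive levels an even number of times. Its corners at the successive levels therefore form a walk $A_1,\dots,A_N$ in $\mathcal D$. If the circuit avoids the caps, this walk starts and ends at $\emptyset$.

Let $\mathcal C$ be the cone spanned by the vectors $\sum_i\one_{A_i}$ of the closed walks in $\mathcal D$. It is finitely generated, hence closed. Any walk splits into closed walks and a path of bounded length, so its vector lies within a bounded distance of $\mathcal C$.

\emph{Closed walks give pieces.} Repeating a closed walk of length $j$ gives a $j$-periodic subgraph of $W_v$ with all degrees $0$ or $2$. Its components are circuits and periodic bi-infinite paths. Between two consecutive levels, each path passes an odd number of times and each circuit an even number of times. So the number of paths is finite and even.

Choose a multiple $J$ of $j$ such that the shift by $J$ preserves each path, and pair the paths arbitrarily. This writes $J/j$ times the vector of the walk as a sum of vectors $\one_\pp$. Hence every element of $\mathcal C$ is a finite non-negative combination of pieces.

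\emph{Passing to the limit.} Fix $R$. Call a circuit \emph{short} if it avoids the caps and has at most $R$ corners. Up to shifts there are finitely many short circuits. The circuits with more than $R$ corners have total weight at most $dN\ell/R$. Summing the weights over the levels, we obtain
\[
dN\cdot\one=\sum_{\pp\text{ short}}t_\pp\one_\pp+\gamma_N+O(1),
\qquad
\sum_{\pp\text{ short}}t_\pp\ge\delta N-K-\frac{dN\ell}{R},
\]
where $\gamma_N\in\mathcal C$ and the error is bounded independently of $N$.

Divide by $dN$ and let $N\to\infty$ along a subsequence. Since $\mathcal C$ is closed, we get an exact decomposition of $\one$ into pieces, in which the discs have total weight at least $\delta/d-\ell/R$. Letting $R\to\infty$ gives $\nu_v\ge\delta/d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loops}]
By Propositions \ref{prop:vertex} and \ref{prop:build}, every non-zero term \eqref{eq:vertices} has degree at most $d(\sum_v\nu_v-L/2)\le-d\cdot\ssql(w)$.
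\end{proof}

\begin{rem}
Two parts of Conjecture \ref{conj} are not reached by these arguments. Under the hypothesis of Theorem \ref{thm:loops} we do not show that the bound is attained, because Lemma \ref{lem:transfer} loses the leading coefficient. And if two thick loops meet at a vertex, then a finite cover cannot be cut open into a tree by removing a small fraction of its edges, so the method of this section does not apply.
\end{rem}

\section{Remaining proofs and some examples}\label{sec:remaining}

\subsection{Proof of Corollaries \ref{cor:primitive} and \ref{cor:generic}}

\begin{proof}[Proof of Corollary \ref{cor:primitive}]
Suppose first that $\Wh(w)$ has a bridge. Split the corresponding vertex of $\Omega$ into two vertices joined by a new edge, so that the half-edges on one side of the bridge are separated from all the others. The loop $w$ crosses the new edge exactly once. This edge is then non-separating, and we choose a spanning tree that avoids it. In the resulting basis some generator appears exactly once in $w$, so $w$ is primitive.

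If $\Wh(w)$ has no bridge, then the weight $1$ satisfies the cut condition, and $\nu(w)$ is finite by Theorem \ref{thm:seymour}. By Theorem \ref{thm:main}, some non-trivial $\psi$ has $\E_w[\psi]\ne0$ for all large $n$. So the $w$-measure is not Haar measure for any large $n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:generic}]
Let $\Omega$ be the bouquet and let $k\le\ell/2$. Fix two different paths of length $k$ in $S_w$, in either direction. After rotating the word, we may assume that neither path passes through its starting point. If the paths overlap and have opposite directions, they cannot spell the same reduced word. Otherwise, if they spell the same word, then $k$ letters are determined by earlier ones. This has probability $O((2r-1)^{-k})$, since cyclically reduced words form a positive proportion of reduced words.

By a union bound over the $O(\ell^2)$ pairs of paths, for every $\eta>0$ we have
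\[
b(w)\le(2+\eta)\frac{\log\ell}{\log(2r-1)}
\]
with probability tending to $1$. In this event $w$ is not a proper power, and Theorem \ref{thm:all} applies.
\end{proof}

\subsection{Examples}\label{sec:examples}

Suppose that $w$ is cubic and that $\Wh(w)$ is edge-transitive with girth $g$. Counting edges shows that $\nu(w)\le\ell/g$. Equality is attained by giving all circuits of length $g$ the same weight. Theorem \ref{thm:main} then gives
\[
\min_\psi\beta(w,\psi)=\ssql(w)=\ell\left(\frac12-\frac1g\right).
\]
The four rows of Table \ref{tab} have $(\ell,g)=(2r,2r)$, $(6,3)$, $(9,4)$ and $(15,5)$. The first row recovers the exponent in the Frobenius--Schur formula.

In the third row, each of the nine ordered pairs of generators occurs once as a cyclic subword, so the Whitehead graph is $K_{3,3}$. In the last row, the five squares give the spokes of the Petersen graph. The corners from a negative to a positive letter give the pentagon $abcde$, and the remaining corners give the pentagram.

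Neither of these two words lies in the commutator subgroup, so all their polynomial characters of $\U(n)$ have expectation zero. Theorem \ref{thm:main} shows that other stable characters detect them, and that the slowest rates of decay are exactly $(\dim\psi)^{-9/4}$ and $(\dim\psi)^{-9/2}$.

\end{document}
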